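# Lyapunov exponents of linear $q$-difference equations and the rigidity index

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $q=e^{2\pi i\alpha}$ with $\alpha$ irrational, a linear $q$-difference equation is a quasi-periodic cocycle on every circle centered at the origin. We show that the Lyapunov exponents of an irreducible Fuchsian equation are determined by its local data, for all irrational $\alpha$, exactly when the equation is rigid. For rigid equations of any size and degree we give a closed formula for all the exponents. It involves only the absolute values of the local parameters and does not depend on $\alpha$. If the rigidity index is $2-2g$ and the multiplicities are coprime, the exponents are determined by $g$ further real numbers and a finite choice.

## 1. Introduction

This paper is about the exact evaluation of Lyapunov exponents of linear $q$-difference equations with $|q|=1$. We begin by recalling what is known.

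Let $q=e^{2\pi i\alpha}$ with $\alpha\in\mathbb R$, and consider
$$E_A:\quad Y(qx)=A(x)Y(x),\qquad A(x)=\sum_{k=0}^NA_kx^k\quad(A_k\in \mathrm M_m(\mathbb C),\ N\ge1).$$
We put $A^{[n]}(x)=A(q^{n-1}x)\cdots A(qx)A(x)$ and write $\oint_t$ for the mean value on the circle $|x|=e^t$. If $\det A\not\equiv0$, the Lyapunov exponents $L_1(t)\ge\dots\ge L_m(t)$ are the real numbers defined by
$$\Lambda_k(t)=L_1(t)+\dots+L_k(t)=\lim_{n\to\infty}\frac1n\oint_t\log\|\wedge^kA^{[n]}(x)\|,\qquad \Lambda_0=0.$$
We collect them in the function
$$R_A(t,s)=\sum_{k=1}^m\max\{s,L_k(t)\}=\max_{0\le k\le m}\{\Lambda_k(t)+(m-k)s\}.\tag{1}$$
The exponents are the break points of $s\mapsto R_A(t,s)$, counted with multiplicity.

For $m=1$, Jensen's formula gives the exponent in terms of $A_N$ and the zeros of $A$. For general $m$, Herman's subharmonicity argument [9] gives the inequality
$$L_1(t)\ge\max\{\log \mathrm{sr}(A_0),\ Nt+\log\mathrm{sr}(A_N)\},$$
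where $\mathrm{sr}$ is the spectral radius. Exact values are much rarer. They are known for Herman's example (see Avila and Bochi [2]), for the almost Mathieu operator on its spectrum (Bourgain and Jitomirskaya [4]), for the extended Harper model on its spectrum (Jitomirskaya and Marx [10]), and for related models. The examples just named have size two.

The usual tool is the theory of Avila [1], extended to all sizes by Avila, Jitomirskaya and Sadel [3]. It shows that $\Lambda_k$ is convex and piecewise linear with quantized slopes. This determines $\Lambda_k$ when no slope can occur between those at $t=\pm\infty$. For larger $m$ and $N$ there are many intermediate slopes, and quantization does not give the positions of the corresponding segments. For Schrödinger cocycles, the multiplicative Jensen formula of Ge, Jitomirskaya, You and Zhou [8] expresses these positions by the exponents of a dual cocycle, which are again unknown in general.

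We therefore ask for which equations the exponents can be computed from local data, as in Jensen's formula. We use the class of equations and the index introduced by Sakai and Yamaguchi [14]. The index is the $q$-analog of that of Katz [11].

**Definition 1.1** (Fuchsian equation, local data). The equation $E_A$ is *Fuchsian* if $A_0$ and $A_N$ are invertible. It is *irreducible* if $A_0,\dots,A_N$ have no common invariant subspace other than $0$ and $\mathbb C^m$. The *local data* of a Fuchsian equation are the conjugacy classes of $A_0$, of $A_N$ and of
$$\Gamma_A=\begin{pmatrix}&1_m&&\\&&\ddots&\\&&&1_m\\-A_N^{-1}A_0&-A_N^{-1}A_1&\cdots&-A_N^{-1}A_{N-1}\end{pmatrix}.$$

The eigenvalues of $\Gamma_A$ are the zeros of $\det A(x)$, and its conjugacy class is equivalent to the elementary divisors of $A(x)$.

**Definition 1.2** (rigidity index). With $Z(\cdot)$ denoting the centralizer, we set
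$$\operatorname{idx}(E_A)=\dim Z(A_0)+\dim Z(A_N)+\dim Z(\Gamma_A)-Nm^2 .$$
An irreducible Fuchsian equation is *rigid* if its index is $2$.

These notions do not involve $q$. The only result from dynamics that our proofs require is the following case of [3, Theorem 1.5].

**Theorem 1.3** (Avila–Jitomirskaya–Sadel). *Fix $m,N,k,t$. As a function of $(\alpha,A_0,\dots,A_N)\in\mathbb R\times\mathrm M_m(\mathbb C)^{N+1}$ with values in $[-\infty,\infty)$, the quantity $\Lambda_k(t)$ is continuous at every point where $\alpha$ is irrational.*

The paper is arranged as follows. In Section 2 we express $R_A$ as a limit over roots of unity. In Section 3 we divide the local data into multiplicities, which form the *spectral type* $S$, and eigenvalues, which form the *parameter* $p$. There we define the *spectral polynomial* $\mathcal P_S(x,y;p)$ by a finite system of linear equations. We also define tropicalization, which replaces sums by maxima, products by sums and nonzero constants by $0$. In Section 4 we prove our three theorems.

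**Theorem 1.4** (explicit formula). *Let $E_A$ be a rigid equation with spectral type $S$ and parameter $p$. Then $\mathcal P_S$ exists, and for every irrational $\alpha$ and all $t,s\in\mathbb R$,*
$$\sum_{k=1}^m\max\{s,L_k(t)\}=(\operatorname{trop}\mathcal P_S)(t,s,\log|p|).$$

In particular, the exponents depend neither on $\alpha$ nor on the arguments of the eigenvalues. No Diophantine, semisimplicity or non-resonance condition is imposed.

**Theorem 1.5** (converse). *Let $E_A$ be an irreducible Fuchsian equation which is not rigid. For all but finitely many irrational $\alpha$ modulo $1$, and for every $t$, the exponent $L_1(t)$ is unbounded on the set of irreducible Fuchsian equations having the local data of $E_A$.*

Hence the local data determine the exponents at all irrational frequencies if and only if the equation is rigid. In the other cases, the index bounds the amount of missing information.

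**Theorem 1.6** (general index). *Let $S$ be a spectral type of index $2-2g$ whose multiplicities have greatest common divisor $1$. There is a finite set $\mathcal F_S$ of piecewise linear functions, depending only on $S$, with the following property. For every irreducible Fuchsian equation $E_A$ of type $S$ and parameter $p$, and every irrational $\alpha$, there are $\Phi_0,\dots,\Phi_g\in\mathcal F_S$ and $h_1,\dots,h_g\in[-\infty,\infty)$ such that, with $h_0=0$,*
$$R_A(t,s)=\max_{0\le k\le g}\{h_k+\Phi_k(t,s,\log|p|)\}\qquad(t,s\in\mathbb R).$$

**Remark 1.7.** Several ingredients come from earlier work. Section 2 follows the idea of Avila's proof of quantization [1], which goes back to the relation of Chambers [5]. The product over a root of unity is the curvature studied by Di Vizio [6]. The description of local data by curves on a blown-up ruled surface is due to Rains [13]. In Section 4.2, a degenerating family is compared with a valuation, in the spirit of Dujardin and Favre [7], and we use an elimination by counting dimensions, as Lipshitz did in [12]. $\square$

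**Remark 1.8.** We treat equations with singular $A_0$ or $A_N$ only as limits of Fuchsian ones. We do not decide whether exceptional frequencies really occur in Theorem 1.5, nor which $h_1,\dots,h_g$ occur in Theorem 1.6. $\square$

## 2. Approximation by roots of unity

Let $E_A$ be Fuchsian, and let $\zeta$ be a root of unity of order $\ell$. The substitution $x\mapsto\zeta x$ permutes the factors of $A(\zeta^{\ell-1}x)\cdots A(x)$ cyclically. Hence there is a polynomial $P_\zeta$ such that
$$P_\zeta(x^\ell,y)=\det\bigl(y-A(\zeta^{\ell-1}x)\cdots A(\zeta x)A(x)\bigr).$$
Its support lies in a set which does not depend on $\ell$:
$$P_\zeta(X,y)=\sum_{(i,j)\in\Delta}c_{ij}(\zeta)X^iy^j,\qquad\Delta=\{(i,j)\in\mathbb Z_{\ge0}^2\ ;\ i+Nj\le Nm\}.$$

**Proposition 2.1.** *Let $\alpha$ be irrational. If $\zeta$ tends to $q$ through any sequence of roots of unity, then*
$$R_A(t,s)=\lim\ \max_{(i,j)\in\Delta}\Bigl\{\frac1\ell\log|c_{ij}(\zeta)|+it+js\Bigr\}.$$

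*Proof.* Let $\Lambda_k^\zeta$ and $R^\zeta$ be the quantities in (1) with $q$ replaced by $\zeta$. We fix $t$ and put
$$M(s)=\max_{(i,j)\in\Delta}\{\log|c_{ij}(\zeta)|+i\ell t+j\ell s\}.$$
By Theorem 1.3, it suffices to prove $\ell R^\zeta(t,s)=M(s)+O(1)$. Here and below, the constants depend only on $m$ and $N$.

For $|x|=e^t$, let $y_1(x),\dots,y_m(x)$ be the roots of $P_\zeta(x^\ell,y)$ in order of decreasing modulus. Put $M_x(s)=\sum_k\max\{\ell s,\log|y_k(x)|\}$ and $e_j(X)=\sum_ic_{ij}(\zeta)X^i$.

The logarithmic Mahler measure of a polynomial of bounded degree differs by $O(1)$ from the logarithm of its largest coefficient. Applied in the variable $y$, this gives
$$M_x(s)=\max_j\{\log|e_j(x^\ell)|+j\ell s\}+O(1).$$
Applied in the variable $X$, it shows that for $e_j\ne0$ the function
$$\log|e_j(x^\ell)|-\max_i\{\log|c_{ij}(\zeta)|+i\ell t\}$$
has mean $O(1)$. This function is also bounded above by $O(1)$, so its absolute value has mean $O(1)$. Therefore
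$$\oint_t\sup_s|M_x(s)-M(s)|=O(1).\tag{2}$$

By the spectral radius formula and (2),
$$\ell\Lambda^\zeta_k(t)=\oint_t\log|y_1\cdots y_k|=\oint_t\inf_s\{M_x(s)-(m-k)\ell s\}=M_k^*+O(1),$$
where $M_k^*=\inf_s\{M(s)-(m-k)\ell s\}$. The function $M$ is convex and piecewise linear with slopes in $\{0,\ell,\dots,m\ell\}$. Hence $M(s)=\max_k\{M_k^*+(m-k)\ell s\}$, and (1) gives the claim. $\square$

## 3. Spectral types and spectral polynomials

For a square matrix $M$, we list the pairs
$$\bigl(\lambda,\ \dim\ker(M-\lambda)^j-\dim\ker(M-\lambda)^{j-1}\bigr)\qquad(\lambda\in\mathbb C,\ j\ge1)$$
whose second entry is nonzero. This list determines the conjugacy class of $M$, and the squares of the second entries add up to $\dim Z(M)$. The first entries are distinct if and only if $M$ is diagonalizable.

**Definition 3.1** (spectral type [14], parameter). Let $(\theta_i,\mu_i)_i$, $(\kappa_j,\nu_j)_j$ and $(a_k,n_k)_k$ be the lists of $A_0$, $A_N$ and $\Gamma_A$. The *spectral type* of $E_A$ is $S=(\mu;\nu;n)$. Its *parameter* is $p=(\theta;\kappa;a)\in(\mathbb C^*)^r$, where $r$ is the total number of pairs.

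We have $\sum\mu_i=\sum\nu_j=m$ and $\sum n_k=Nm$. The index depends only on $S$, and we write it as
$$2-2g=\sum\mu_i^2+\sum\nu_j^2+\sum n_k^2-Nm^2.$$
By evaluating $\det A(x)$ at $0$, we see that $p$ lies in the variety
$$T_S:\quad\prod\theta_i^{\mu_i}=\prod\kappa_j^{\nu_j}\prod(-a_k)^{n_k}.\tag{3}$$
We call $S$ *primitive* if its entries have greatest common divisor $1$. The square of this divisor divides the index, so every type of index $2$ is primitive.

Let $S$ be primitive. Then $\mathcal L_S=\mathbb Z^r/\mathbb Z(\mu,-\nu,-n)$ is a free abelian group, and $T_S$ is a translate of a connected torus. The monomials $p^\lambda$, with $\lambda$ running over representatives of $\mathcal L_S$, form a basis of $\mathbb C[T_S]$. We put $K_S=\mathbb C(T_S)$. The vectors $w=\log|p|$ with $p\in T_S$ fill a hyperplane $W_S\subset\mathbb R^r$, which is dual to $\mathcal L_S\otimes\mathbb R$.

**Definition 3.2** (tropicalization). For a nonzero $\varphi\in\mathbb C[T_S][x,y]$ and $w\in W_S$, we set
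$$(\operatorname{trop}\varphi)(t,s,w)=\max\{it+js+\langle\lambda,w\rangle\ ;\ x^iy^jp^\lambda\text{ occurs in }\varphi\}.$$
Since $\operatorname{trop}(\varphi\psi)=\operatorname{trop}\varphi+\operatorname{trop}\psi$, the definition extends to quotients. In particular, it applies to nonzero elements of $K_S[x,y]$.

We call $p\in T_S$ *generic* if $\langle\lambda,\log|p|\rangle\ne0$ for all nonzero $\lambda\in\mathcal L_S$. Generic points are dense in $T_S$ for the usual topology. Their coordinates have distinct absolute values, because $r\ge3$ and all entries of $S$ are nonzero.

If $p$ is generic and $\ell$ is odd, the coordinatewise power $p^\ell$ is again a generic point of $T_S$. As $\ell\to\infty$, one monomial dominates the value at $p^\ell$ of any nonzero element of $\mathbb C[T_S]$. Thus $p^\ell$ lies in any given nonempty Zariski open set for all large odd $\ell$, and
$$\lim_{\ell\to\infty,\ \ell\text{ odd}}\frac1\ell\log|\varphi(p^\ell)|=(\operatorname{trop}\varphi)(\log|p|)\qquad(0\ne\varphi\in K_S).\tag{4}$$

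**Definition 3.3** (spectral polynomial). Let $V_S(p)$ be the space of polynomials $P(x,y)$ with support in $\Delta$ such that

1. $P$ has multiplicity at least $\mu_i$ at $(0,\theta_i)$;
2. $u^{Nm}P(1/u,v/u^N)$ has multiplicity at least $\nu_j$ at $(u,v)=(0,\kappa_j)$;
3. $P$ has multiplicity at least $n_k$ at $(a_k,0)$.

These conditions are linear equations with coefficients in $\mathbb C[T_S]$. Let $V_S\subset K_S[x,y]$ be their solution space over $K_S$. We call $P$ *monic* if its coefficient of $y^m$ is $1$. If $V_S$ is spanned by one monic polynomial, we denote it by $\mathcal P_S$ and call it the *spectral polynomial* of $S$.

We now look at what Theorem 1.4 gives in two cases.

**Example 3.4.** Let $m=N=2$ and $S=(2;1,1;1,1,1,1)$. The index is $2$, and
$$\mathcal P_S=y^2-\Bigl(2\theta-\theta x\sum_ka_k^{-1}+(\kappa_1+\kappa_2)x^2\Bigr)y+\kappa_1\kappa_2\prod_k(x-a_k).$$
A general $2\times2$ matrix $A(x)=1_2+A_1x+A_2x^2$ is irreducible and has this type, with $\theta=1$. We obtain
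$$L_1(t)=\max\Bigl\{0,\ \ t-\log\min_k|a_k|,\ \ 2t+\log\mathrm{sr}(A_2),\ \ \tfrac12\oint_t\log|\det A|\Bigr\}.$$
By Theorem 1.3, this holds for all $A_1$ and $A_2$. The second term is omitted if $\det A$ has no zero.

**Example 3.5.** Let $m\ge2$, $N=1$ and $S=(m-1,1;1^m;1^m)$, with parameter $(\theta,\theta';\kappa;a)$. The index is $2$. With $z=y-\theta$, we have
$$\mathcal P_S=\frac1z\Bigl\{y\prod_j(z-\kappa_jx)-\theta'\prod_k\Bigl(z+\frac{\theta x}{a_k}\Bigr)\Bigr\}.$$
Indeed, the division is exact by (3), and conditions 1–3 are checked directly. For general $(t,s,w)$, the leading monomials of the two terms cannot cancel: if their degrees in $x$ agree, their degrees in $y$ differ by one.

Let $A(x)=A_0+A_1x$ be Fuchsian with $\operatorname{rank}(A_0-1_m)\le1$. A general such equation is rigid of type $S$. Theorems 1.4 and 1.3 then give, for all such $A$ and with $s^+=\max\{s,0\}$,
$$R_A(t,s)=\max\Bigl\{s+\sum_j\max\{s^+,t+\log|\kappa_j|\},\ \ \log|\det A_0|+\sum_k\max\{s^+,t-\log|a_k|\}\Bigr\}-s^+ .$$
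Here $\kappa_j$ are the $m$ eigenvalues of $A_1$, and $a_k$ are the $m$ zeros of $\det A$.

## 4. Properties of Lyapunov exponents

This section contains the proofs of the three theorems. For Theorem 1.4, we show that $P_\zeta$ satisfies the conditions of Definition 3.3 at the point $p^\ell$, and that rigidity leaves only one such polynomial. For Theorem 1.5, we show that a family with bounded exponents satisfies one fixed scalar equation. Theorem 1.6 uses the same lemmas as Theorem 1.4.

### 4.1. Proof of Theorem 1.4

We first study deformations of an irreducible equation.

**Lemma 4.1.** *Let $E_A$ be an irreducible Fuchsian equation of type $S$ and parameter $p$.*

(i) *Suppose that $p'\in T_S$ has distinct coordinates and is close to $p$. Then there is a Fuchsian equation $E_{A'}$ of type $S$ and parameter $p'$, and it can be chosen so that $A'\to A$ as $p'\to p$.*

(ii) *Suppose that $E_A$ is not rigid. Then there is an algebraic family $(A_b)_{b\in B}$ of irreducible Fuchsian equations with the local data of $E_A$, over a smooth irreducible curve $B$, which meets infinitely many $\mathrm{GL}_m(\mathbb C)$-conjugacy classes.*

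*Proof.* In a basis adapted to the spaces $\ker(M-\lambda)^j$, a matrix $M$ is block triangular, with one scalar diagonal block for each pair in its list. If these scalars are replaced by distinct numbers, the matrix becomes diagonalizable, and the block sizes are its multiplicities. In this way we obtain matrices $J_0(p')$, $J_\infty(p')$, $J(p')$ which are equal to $A_0$, $A_N$, $\Gamma_A$ at $p'=p$.

For a matrix polynomial $F=\sum F_jx^j$ and an $m\times Nm$ matrix $X$, we put $F\langle X\rangle=\sum F_jXJ(p')^j$. Then $(FG)\langle X\rangle=F\langle G\langle X\rangle\rangle$.

Suppose that the square matrix with block rows $X,XJ(p'),\dots,XJ(p')^{N-1}$ is invertible, and let $h,k\in\mathrm{GL}_m(\mathbb C)$. There is a unique matrix polynomial $A'$ of degree $N$ such that
$$A'_N=hJ_\infty(p')h^{-1},\qquad A'\langle X\rangle=0 .$$
The same square matrix conjugates $J(p')$ to $\Gamma_{A'}$. By (3) we get $\det A_0'=\det J_0(p')$, so that
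$$\Psi(X,h,k;p')=\bigl(kJ_0(p')k^{-1}\bigr)^{-1}A_0'\in\mathrm{SL}_m(\mathbb C).$$
At the base point $X=(1_m,0,\dots,0)$, $h=k=1_m$, $p'=p$, we have $A'=A$ and $\Psi=1_m$.

We claim that the differential of $\Psi$ in $(X,k)$ at the base point is onto $\mathfrak{sl}_m$. Let $Z\in\mathrm M_m(\mathbb C)$ be orthogonal to its image for the trace form. The variation of $k$ shows that $Z$ commutes with $A_0$. Next let $Q(x)$ be any Laurent polynomial matrix. Write $(\cdot)_+$ for the polynomial part and $(\cdot)_-$ for the rest, and put
$$\xi=(AQ)_+,\qquad\eta=(QA)_+,\qquad\dot A=\xi A-A\eta=A(QA)_--(AQ)_-A .$$
Then $\dot A$ is a polynomial of degree less than $N$, and $\dot A\langle X\rangle+A\langle\eta\langle X\rangle\rangle=0$. Hence $\dot A$ is the variation of $A'$ induced by $\dot X=\eta\langle X\rangle$. It follows that
$$0=\operatorname{tr}\bigl(ZA_0^{-1}\dot A(0)\bigr)=\operatorname{tr}Z\bigl(\xi(0)-\eta(0)\bigr).$$
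The right side is the constant term of $\operatorname{tr}((ZA-AZ)Q)$. As $Q$ is arbitrary, $Z$ commutes with $A(x)$, and it is scalar by Schur's lemma. This proves the claim. The implicit function theorem, applied to $\Psi=1_m$, now gives (i).

For (ii), we fix $p'=p$. The variety $\{\Psi=1_m\}$ is smooth of dimension $(N+1)m^2+1$ at the base point. Let $\mathcal Y$ be its irreducible component through this point. Every point of $\mathcal Y$ gives an equation with the local data of $E_A$. The fibers of $(X,h,k)\mapsto A'$ are free orbits of the product of the three centralizer groups, which is connected. So the image of $\mathcal Y$ has dimension $m^2+1-\operatorname{idx}(E_A)$.

This image contains the conjugacy class of $A$, which has dimension $m^2-1$. If the index is not $2$, the image therefore has larger dimension than that class. Irreducibility is a Zariski open condition, and each conjugacy class is closed among irreducible equations. In the corresponding open subset of $\mathcal Y$, we take an irreducible curve through two points which give non-conjugate equations. Each class meets this curve in a finite set, and we let $B$ be its normalization. $\square$

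**Lemma 4.2.** *Let $E_A$ be Fuchsian, of primitive type $S$ and with generic parameter $p$. If $\zeta$ is a root of unity of odd order $\ell\ge1$, then $P_\zeta$ is a monic element of $V_S(p^\ell)$.*

*Proof.* We write $A^{[\ell]}$ for the product formed with $\zeta$. We use the following fact: if a holomorphic matrix function has a kernel of dimension at least $n$ at a point, then its determinant has multiplicity at least $n$ there.

Since $p$ has distinct coordinates, $A_0$ and $A_N$ are diagonalizable and $\dim\ker A(a_k)=n_k$. The kernel of $A^{[\ell]}(a_k)$ contains that of $A(a_k)$, and $x^\ell$ is a local coordinate at $a_k$. This gives condition 3.

For $0<d<\ell$, the linear map $G\mapsto A_0G-\zeta^dGA_0$ has eigenvalues $\theta_i-\zeta^d\theta_j$. They are nonzero, since $\zeta^d\neq1$ and the $|\theta_i|$ are distinct. So we can find, degree by degree, a polynomial $G(x)=1_m+O(x)$ such that
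$$G(\zeta x)^{-1}A(x)G(x)=A_0+O(x^\ell).$$
Multiplying these relations, we obtain $G(x)^{-1}A^{[\ell]}(x)G(x)=A_0^\ell+x^\ell F(x)$ with $F$ holomorphic at $0$.

For every matrix $F$, the polynomial $\det(y-A_0^\ell-XF)$ has multiplicity at least $\mu_i$ at $(X,y)=(0,\theta_i^\ell)$. We substitute $X=x^\ell$ and $F=F(x)$. For $d<\mu_i$, the coefficient of $(y-\theta_i^\ell)^d$ in $P_\zeta(x^\ell,y)$ is then divisible by $x^{\ell(\mu_i-d)}$. This is condition 1.

Finally, let $\tilde A(u)=u^NA(1/u)$. Since $\ell$ is odd, we have $\zeta^{\ell(\ell-1)/2}=1$, and hence
$$u^{N\ell}A^{[\ell]}(1/u)=\tilde A(\zeta^{-(\ell-1)}u)\cdots\tilde A(u).$$
The preceding argument, applied to $\tilde A$ and $\zeta^{-1}$, gives condition 2. $\square$

**Lemma 4.3.** *Let $S$ be primitive of index $2-2g$, and let $p$ be generic. If $V_S(p)$ contains a monic polynomial $P$, then $\dim V_S(p)\le g+1$.*

*Proof.* We give $x$ the weight $1$ and $y$ the weight $N$. By counting degrees, we see that the part of $P$ of highest weight is $\prod(y-\kappa_jx^N)^{\nu_j}$, and that
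$$P(0,y)=\prod(y-\theta_i)^{\mu_i},\qquad P(x,0)=\prod(-\kappa_j)^{\nu_j}\prod(x-a_k)^{n_k}.\tag{5}$$
A proper factor of $P$, normalized to have leading coefficient $1$ in $y$, would satisfy the same formulas with exponents $(\mu';\nu';n')$, where $0<\sum\mu_i'<m$. Its value at $(0,0)$ would give the relation (3) with these exponents. This is impossible for generic $p$. Hence $P$ is irreducible.

Consider the Hirzebruch surface with charts $(x,y)$ and $(u,v)=(1/x,y/x^N)$. The polynomials with support in $\Delta$ are the sections of $\mathcal O(m\Sigma)$, where $\Sigma=\{y=0\}$ and $\Sigma^2=N$. The four curves $x=0$, $x=\infty$, $y=0$, $y=\infty$ form an anticanonical divisor, and the $r$ points of Definition 3.3 are distinct smooth points of it. We blow up these points. The strict transform $D$ of this divisor is again anticanonical.

Let $C$ be the strict transform of $\{P=0\}$. By (5) and the formula for the part of highest weight, the multiplicities of $P$ are exactly $\mu_i,\nu_j,n_k$. Therefore $V_S(p)=H^0(\mathcal O(C))$, and
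$$C\cdot D=(N+2)m-(m+m+Nm)=0,\qquad C^2=2g-2 .$$
The irreducible curve $C$ is not a component of $D$, so it is disjoint from $D$. By adjunction, $\mathcal O_C(C)$ is the dualizing sheaf of $C$, and $C$ has arithmetic genus $g$. Thus $h^0(\mathcal O_C(C))=g$. The exact sequence $0\to\mathcal O\to\mathcal O(C)\to\mathcal O_C(C)\to0$ gives the bound. $\square$

**Proposition 4.4.** *Let $S$ be primitive of index $2-2g$, and suppose that there is an irreducible Fuchsian equation of type $S$. Then $V_S$ contains a monic polynomial, and $\dim_{K_S}V_S\le g+1$. Moreover, a basis of $V_S$ specializes to a basis of $V_S(p)$ for all $p$ in a nonempty Zariski open set $U\subset T_S$.*

*Proof.* The last assertion holds for any linear system over $\mathbb C[T_S]$. The generic points of $U$ are dense in $T_S$. By Lemma 4.1 (i), one of them is the parameter of a Fuchsian equation of type $S$. At this point we apply Lemma 4.2 with $\ell=1$, and then Lemma 4.3. $\square$

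We can now prove the first theorem.

**Theorem 1.4** (explicit formula). *If $E_A$ is rigid and $\alpha$ is irrational, then $\mathcal P_S$ exists and $R_A(t,s)=(\operatorname{trop}\mathcal P_S)(t,s,\log|p|)$.*

*Proof.* The type $S$ is primitive and $g=0$. By Proposition 4.4, $V_S$ is spanned by a monic polynomial $\mathcal P_S=\sum\varphi_{ij}x^iy^j$, where $\varphi_{ij}\in K_S$.

We first consider any Fuchsian equation of type $S$ with generic parameter $p$. Let $\zeta$ tend to $q$ through roots of unity of odd order $\ell$. For large $\ell$ we have $p^\ell\in U$, so Lemma 4.2 gives the identity
$$P_\zeta(X,y)=\mathcal P_S(X,y;p^\ell).$$
By Proposition 2.1 and (4),
$$R_A(t,s)=\max_{\varphi_{ij}\ne0}\{(\operatorname{trop}\varphi_{ij})(\log|p|)+it+js\}=(\operatorname{trop}\mathcal P_S)(t,s,\log|p|).$$

By Lemma 4.1 (i), the given rigid equation is a limit of such equations, and its parameter is the limit of theirs. The left side is continuous by Theorem 1.3, and the right side is continuous in $p$. So the formula holds for $E_A$. $\square$

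### 4.2. Proof of Theorem 1.5

Let $\mathcal D=\mathbb C(x)[\sigma]$ be the ring with the relation $\sigma f(x)=f(qx)\sigma$. To $E_A$ we attach the $\mathcal D$-module $\mathcal M_A$ of row vectors $u\in\mathbb C(x)^m$, on which $\sigma u=u(qx)A(x)$. We call $q$ *non-resonant* if no positive power of $q$ lies in the multiplicative group generated by $-1$ and the coordinates of $p$. This excludes only countably many $q$.

**Lemma 4.5.** *Let $E_A$ and $E_{A'}$ be irreducible Fuchsian equations with the same local data, and let $q$ be non-resonant. Then $\mathcal M_A$ is simple. If $\mathcal M_A\simeq\mathcal M_{A'}$, then $A$ and $A'$ are conjugate by a constant matrix.*

*Proof.* We first show, without using irreducibility, that every submodule is spanned by constant vectors. Take a submodule of dimension $k>0$. Let $\omega(x)$ be its Plücker vector, normalized to have coprime polynomial entries, and let $d$ be its degree. Then
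$$\omega(qx)\cdot\wedge^kA(x)=\beta(x)\,\omega(x)$$
for some nonzero rational function $\beta$.

Since $\omega$ has no zero, $\beta$ is a polynomial, and its zeros are zeros of $\det A$. The value $\beta(0)$ is an eigenvalue of $\wedge^kA_0$. The leading coefficient of $\beta$ is $q^d$ times an eigenvalue of $\wedge^kA_N$. But $\beta(0)$ is, up to sign, the product of the leading coefficient and the zeros. Hence $q^d$ lies in the group generated by $-1$ and the coordinates of $p$, and $d=0$.

The constant vectors of a submodule form a subspace invariant under all $A_k$, so $\mathcal M_A$ is simple. The graph of an isomorphism $\mathcal M_A\to\mathcal M_{A'}$ is a submodule of $\mathcal M_{A\oplus A'}$, to which the first step also applies. The isomorphism is therefore a constant matrix $G$, and $AG=GA'$. $\square$

From here on, $(A_b)_{b\in B}$ is the family of Lemma 4.1 (ii), and $\overline B$ is the smooth completion of $B$. We regard the family as one matrix $\mathbf A$ over $\mathbb C(B)(x)$. For $b\in\overline B\setminus B$, let $v_b$ be the valuation of $\mathbb C(B)(x)$ which assigns to a polynomial in $x$ the least order of its coefficients at $b$. It is invariant under $x\mapsto qx$.

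Let $e$ be a standard basis row vector, and put $u_n=e\mathbf A^{[n]}$. Take the least $k$ for which there is a relation
$$u_k=f_1u_{k-1}+\dots+f_ku_0\qquad(f_j\in\mathbb C(B)(x)).$$
Let $G$ be the matrix of rank $k$ with rows $u_0,\dots,u_{k-1}$. Let $H$ be the $k\times k$ companion matrix with ones above the diagonal and last row $(f_k,\dots,f_1)$. Since $u_{n+1}(x)=u_n(qx)\mathbf A(x)$, we have $G(qx)\mathbf A(x)=H(x)G(x)$. Hence
$$G(q^nx)\mathbf A^{[n]}(x)=H^{[n]}(x)G(x).\tag{6}$$
We say that the family *degenerates at $q$* if $v_b(f_j)<0$ for some $e$, some $j$ and some $b\in\overline B\setminus B$.

**Lemma 4.6.** *If $\alpha$ is irrational and the family degenerates at $q$, then $L_1(t)$ is unbounded on $B$ for every $t$.*

*Proof.* We fix $t$, and write $L_1(F)$ for the top exponent of a rational matrix $F$ on $|x|=e^t$. Take $e$ and $b$ as in the definition. Let $\delta$ be a root of a local parameter at $b$, chosen so that $\rho=\max_j(-v_b(f_j)/j)$ is a positive integer when orders are measured in $\delta$.

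Put $\Theta=\operatorname{diag}(1,\delta^\rho,\dots,\delta^{(k-1)\rho})$. Then $\delta^\rho\Theta H\Theta^{-1}$ is the companion matrix with entries $\delta^{j\rho}f_j$ in its last row. These entries have nonnegative valuation, and at least one has valuation $0$. Choose a common denominator $d(x,\delta)$ which is polynomial in $x$, holomorphic in $\delta$, and satisfies $d(x,0)\not\equiv0$. Then
$$F_\delta(x)=d(x,\delta)\,\delta^\rho\,\Theta H\Theta^{-1}$$
is a matrix polynomial of bounded degree, holomorphic at $\delta=0$.

Let $j$ be the largest index for which $\delta^{j\rho}f_j$ has valuation $0$. The matrix $F_0$ is block upper triangular, and its lower right $j\times j$ block has nonzero determinant. So $L_1(F_0)>-\infty$. By Theorem 1.3, $L_1(F_\delta)$ is bounded below for small $\delta$.

For small $\delta\ne0$, the matrix $G$ has a rational right inverse. The logarithms of the norms of both matrices are integrable on the circle, so (6) gives $L_1(H)\le L_1(\mathbf A)$ at this value of $\delta$. Consequently
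$$L_1(\mathbf A)\ge L_1(F_\delta)-\oint_t\log|d(x,\delta)|+\rho\log\frac1{|\delta|},$$
and the right side tends to $+\infty$ as $\delta\to0$. $\square$

**Lemma 4.7.** *The family degenerates at every non-resonant $q$.*

*Proof.* Suppose that it does not. For every $e$ and every $b\in\overline B\setminus B$, the entries of $H^{[n]}$ then have nonnegative valuation. The first row of the left side of (6) is $e\mathbf A^{[n]}$. Hence the coefficients of $\mathbf A^{[n]}$, which are regular on $B$, have poles of order bounded independently of $n$. They lie in a fixed finite-dimensional space $W$ of functions on $B$.

The $(n+1)^2$ matrices $x^i\mathbf A^{[j]}(x)$ with $0\le i,j\le n$ thus lie in a complex vector space of dimension $m^2((N+1)n+1)\dim W$. For large $n$ they are linearly dependent. So there are $\gamma_j\in\mathbb C[x]$, not all zero, such that
$$\sum_j\gamma_j(x)A_b^{[j]}(x)=0\qquad\text{for all }b\in B.$$

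The operator $\gamma=\sum\gamma_j\sigma^j$ annihilates the constant vectors of every $\mathcal M_{A_b}$. By Lemma 4.5, each $\mathcal M_{A_b}$ is then a simple quotient of $\mathcal D/\mathcal D\gamma$. This module has finite length, so the $\mathcal M_{A_b}$ fall into finitely many isomorphism classes. By Lemma 4.5 again, the $A_b$ fall into finitely many conjugacy classes. This contradicts the choice of $B$. $\square$

These lemmas give the second theorem.

**Theorem 1.5** (converse). *If $E_A$ is irreducible, Fuchsian and not rigid, then for all but finitely many irrational $\alpha$ modulo $1$, each $L_1(t)$ is unbounded on the irreducible equations with the same local data.*

*Proof.* For each $e$, we construct $k$, $G$ and $f_1,\dots,f_k$ with $q$ as an indeterminate. We consider a nonzero $k\times k$ minor of $G$, together with the numerators and denominators of the nonzero $f_j$. These are finitely many nonzero polynomials in $x$ and $q$ over $\mathbb C(B)$.

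At each of the finitely many points of $\overline B\setminus B$, their terms of lowest order are nonzero elements of $\mathbb C[x,q]$. There is a finite set $\mathcal E\subset\mathbb C$ such that they all remain nonzero when $q$ is given a value outside $\mathcal E$. For such a value, the construction commutes with specialization and the numbers $v_b(f_j)$ do not change. So the family degenerates either at all $q\notin\mathcal E$ on the unit circle, or at none of them.

There are non-resonant $q\notin\mathcal E$ on the unit circle, so the first case holds by Lemma 4.7. The theorem now follows from Lemma 4.6. $\square$

### 4.3. Proof of Theorem 1.6

We may assume that an irreducible Fuchsian equation of type $S$ exists. By Proposition 4.4, $\dim V_S\le g+1$. For each subset $I\subset\Delta$ with $g+2$ elements, we can therefore fix a nontrivial relation
$$\sum_{\xi\in I}\lambda_{I,\xi}\,c_\xi=0\qquad(\lambda_{I,\xi}\in K_S)\tag{7}$$
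satisfied by the coefficients $c_\xi$ of all elements of $V_S$. After shrinking $U$, these relations hold on $V_S(p)$ for all $p\in U$.

Let $\mathcal Q$ be the finite set of ratios of two nonzero coefficients of the same relation. We define $\mathcal F_S$ to be the set of tropicalizations of the nonzero polynomials $\sum_\Delta\varphi_{ij}x^iy^j$ in which each $\varphi_{ij}$ is $0$, $1$, or a product of at most $|\Delta|$ elements of $\mathcal Q$. This set is finite.

**Theorem 1.6** (general index). *For every irreducible Fuchsian $E_A$ of type $S$ and every irrational $\alpha$, we have $R_A(t,s)=\max_{0\le k\le g}\{h_k+\Phi_k(t,s,\log|p|)\}$ for some $\Phi_k\in\mathcal F_S$ and $h_k\in[-\infty,\infty)$ with $h_0=0$.*

*Proof.* We first consider any Fuchsian equation of type $S$ with generic parameter $p$, and put $w=\log|p|$. Let $\zeta$ tend to $q$ through roots of unity of odd order $\ell$. After passing to a subsequence, the limits
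$$\tau_\xi=\lim\frac1\ell\log|c_\xi(\zeta)|\in[-\infty,\infty)\qquad(\xi\in\Delta)$$
exist. We have $\tau_{(0,m)}=0$, and Proposition 2.1 gives
$$R_A(t,s)=\max_{(i,j)\in\Delta}\{\tau_{(i,j)}+it+js\}.\tag{8}$$

We form a graph on the set of $\xi$ with $\tau_\xi>-\infty$. Two vertices $\xi\neq\xi'$ are joined if $\tau_\xi-\tau_{\xi'}=(\operatorname{trop}\varphi)(w)$ for some $\varphi\in\mathcal Q$.

Let $I$ be a set of $g+2$ vertices. By Lemma 4.2, for large $\ell$ the numbers $c_\xi(\zeta)$ satisfy (7) evaluated at $p^\ell$. No term of a vanishing sum can be exponentially larger than all the others. So by (4), the maximum of $(\operatorname{trop}\lambda_{I,\xi})(w)+\tau_\xi$ over the nonzero $\lambda_{I,\xi}$ is attained at least twice. Thus $I$ contains an edge, and the graph has at most $g+1$ connected components.

We choose a base vertex in each component, taking $(0,m)$ in its own component. Let $h_0=0,h_1,\dots$ be the values of $\tau$ at the base vertices. By following paths, we see that on the $k$-th component each $\tau_\xi-h_k$ is the value at $w$ of the tropicalization of a product of at most $|\Delta|$ elements of $\mathcal Q$. Grouping the terms of (8) by components gives the required form. If there are fewer than $g+1$ components, we put the remaining $h_k$ equal to $-\infty$.

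Now let $E_A$ be irreducible. By Lemma 4.1 (i), it is the limit of a sequence of equations of type $S$ with generic parameters tending to $p$. Since $\mathcal F_S$ is finite, we may assume that $\Phi_0,\dots,\Phi_g$ are constant along the sequence. The functions (1) converge by Theorem 1.3, so the $h_k$ are bounded above. Along a subsequence they converge in $[-\infty,\infty)$, and the formula passes to the limit. $\square$

## References

[1] A. Avila, Global theory of one-frequency Schrödinger operators, *Acta Math.* 215 (2015), 1–54.

[2] A. Avila and J. Bochi, A formula with some applications to the theory of Lyapunov exponents, *Israel J. Math.* 131 (2002), 125–137.

[3] A. Avila, S. Jitomirskaya and C. Sadel, Complex one-frequency cocycles, *J. Eur. Math. Soc.* 16 (2014), 1915–1935.

[4] J. Bourgain and S. Jitomirskaya, Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential, *J. Stat. Phys.* 108 (2002), 1203–1218.

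[5] W. G. Chambers, Linear-network model for magnetic breakdown in two dimensions, *Phys. Rev.* 140 (1965), A135–A143.

[6] L. Di Vizio, Arithmetic theory of $q$-difference equations, *Invent. Math.* 150 (2002), 517–578.

[7] R. Dujardin and C. Favre, Degenerations of $\mathrm{SL}(2,\mathbb C)$ representations and Lyapunov exponents, *Ann. H. Lebesgue* 2 (2019), 515–565.

[8] L. Ge, S. Jitomirskaya, J. You and Q. Zhou, Multiplicative Jensen's formula and quantitative global theory of one-frequency Schrödinger operators, arXiv:2306.16387.

[9] M. Herman, Une méthode pour minorer les exposants de Lyapounov et quelques exemples montrant le caractère local d'un théorème d'Arnold et de Moser sur le tore de dimension 2, *Comment. Math. Helv.* 58 (1983), 453–502.

[10] S. Jitomirskaya and C. A. Marx, Analytic quasi-periodic cocycles with singularities and the Lyapunov exponent of extended Harper's model, *Comm. Math. Phys.* 316 (2012), 237–267.

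[11] N. M. Katz, *Rigid Local Systems*, Ann. of Math. Stud. 139, Princeton University Press, 1996.

[12] L. Lipshitz, The diagonal of a D-finite power series is D-finite, *J. Algebra* 113 (1988), 373–378.

[13] E. M. Rains, Generalized Hitchin systems on rational surfaces, arXiv:1307.4033.

[14] H. Sakai and M. Yamaguchi, Spectral types of linear $q$-difference equations and $q$-analog of middle convolution, *Int. Math. Res. Not.* 2017, no. 7, 1975–2013.
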